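\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{formal}{Theorem~\ref{thm:main} (formal version)}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\maxcard}{\textnormal{Max-Card-}$k$}

\title{A Short Proof of the $1/2$ Barrier for Submodular Maximization\\ in One-way Communication and Streaming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman, Norouzi-Fard, Svensson, and Zenklusen proved that one-way protocols with many players and short messages cannot beat the factor $1/2$ for maximizing a monotone submodular function under a cardinality constraint. This determined the approximability of the problem in data streams. We give a short, self-contained proof of their theorem. We keep the layered shape of their coverage functions, but choose explicit parameters for which the whole analysis reduces to the inequality $e^y\ge 1+y$. We then bound the communication by counting subsets, with no reduction and no information theory. The simpler argument also gives a stronger bound: for $p$ players and $N$ elements, it improves the required message length from $\Omega(\eps N/p^3)$ to $\Omega(\eps N/p)$.
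\end{abstract}

\section{Introduction}\label{sec:intro}

Let $W$ be a finite ground set. A function $f\colon 2^W\to\mathbb{R}_{\ge0}$ is \emph{monotone} if $f(X)\le f(Y)$ whenever $X\subseteq Y$, and it is \emph{submodular} if
\[
f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)\qquad\text{for all }X,Y\subseteq W.
\]
The basic examples are (unweighted) \emph{coverage functions}. Here each $v\in W$ stands for a subset $C_v$ of a finite universe, and $f(S)$ is proportional to $|\bigcup_{v\in S}C_v|$. The problem \maxcard{} asks for a set of at most $k$ elements that maximizes a monotone submodular function.

With the whole input at hand, the greedy algorithm achieves a $(1-1/e)$-approximation~\cite{NWF78}. Less is possible when the input is seen in pieces and little can be remembered about each piece. Feldman, Norouzi-Fard, Svensson, and Zenklusen~\cite{FNSZ23} showed that the right factor is then $1/2$. We reprove this theorem, first in their communication model and then for data streams. Their separate results on two players and on robustness are not treated here.

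\subsection{One-way Communication with Many Players}

Suppose that $p$ players each hold some elements of a ground set of size $N$. They act in order, each sending one message to the next, and the last one must output a good solution among the elements held by all players. Queries to $f$ may involve sets of any size. Section~\ref{sec:model} gives the details.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a $p_0$ such that, whenever $k=p\ge p_0$, every randomized $p$-player protocol for \maxcard{} with approximation guarantee $1/2+\eps$ has communication complexity $\Omega(\eps N/p)$.
\end{theorem}

With $\Omega(\eps N/p^3)$ in place of $\Omega(\eps N/p)$, this is Theorem~1.3 of~\cite{FNSZ23}. Like the original, our proof consists of a family of hard functions and a communication argument. Both parts become simpler.

\paragraph{The hard functions.}
We take the design of the family from~\cite[Section~5.1]{FNSZ23}, where it is developed from ideas of Feige~\cite{Fei98} and Kapralov~\cite{Kap13}. Each player holds one hidden optimal element. The elements of a player behave like random sets that avoid the hidden sets of earlier players, and their density depends on the player.

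In~\cite{FNSZ23} the densities come from a nonlinear recurrence, which makes certain marginal values exactly equal. The value of a solution is then bounded by a tangent plane of a concave extension, whose partial derivatives have to be estimated from both sides. We use the densities $\frac1{2p-1},\frac1{2p-3},\dots,\frac13,1$ instead. (These numbers appear in~\cite[Lemma~5.2]{FNSZ23} as lower bounds on the recursively defined ones.) We also linearize, but with this choice the linear bound depends only on the size of the solution, so there is nothing left to estimate or optimize. Moreover, we define the sets directly. This removes the passage through fractional coverage functions, and the players' ignorance of their hidden elements holds by definition.

\paragraph{The communication argument.}
The original proof reduces from the CHAIN problem of Cormode, Dark, and Konrad~\cite{CDK19}. It amplifies the success probability by repetition, and it proves a lower bound for CHAIN using Fano's inequality and an induction over the players. Sundaresan~\cite{Sun24} later proved an essentially optimal bound on the total communication of CHAIN, also by information theory, which strengthens the outcome of the same reduction.

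We bypass CHAIN. A protocol may only output elements that were really received, and a message of $c$ bits can vouch for only $O(c)$ elements of a random set on average. This principle is familiar from lower bounds for matchings, as in the work of Goel, Kapralov, and Khanna~\cite{GKK12} and of Konrad~\cite{Kon15}. Hajiaghayi, Mittal, and Monemizadeh~\cite{HMM26} recently used it, together with linear upper bounds on coverage, in a hardness result for submodular maximization over partition matroids. In our setting it takes one paragraph.

\subsection{Application to Data Streams}

In a single pass, a $(1/2-\eps)$-approximation for \maxcard{} was obtained by Badanidiyuru et al.~\cite{BMKK14}, and Kazemi et al.~\cite{KMZLK19} reduced the number of stored elements to $O(k/\eps)$. On the hardness side, McGregor and Vu~\cite{MV19} ruled out factors above $1-1/e$ for small memory, and Huang et al.~\cite{HKMY20} ruled out factors above $2-\sqrt2$. Norouzi-Fard et al.~\cite{NTM18} reached $1/2$, but only for algorithms that never query sets of more than $k$ elements. The gap was closed by~\cite[Theorem~1.4]{FNSZ23}, with a memory bound of $\Omega(\eps s/k^3)$ for streams of length $s$. Theorem~\ref{thm:main} gives the following sharper form. The standard simulation that proves it is in Appendix~\ref{app:stream}.

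\begin{theorem}\label{thm:stream}
For every $\eps>0$ there is a $k_0$ such that, for all $s\ge k\ge k_0$, every randomized single-pass algorithm for \maxcard{} with approximation guarantee $1/2+\eps$ needs $\Omega(\eps s/k)$ bits of memory on streams of at most $s$ elements.
\end{theorem}

\section{The Model and the Formal Result}\label{sec:model}

We work in the model of~\cite[Section~2]{FNSZ23}. All players know $k$, the ground set $W$, and a partition of $W$ into parts $W_1,\dots,W_p$. Player $i$ privately receives a set $V_i\subseteq W_i$ and an oracle for $f$ on the subsets of $W_1\cup\dots\cup W_i$. For $i=1,\dots,p-1$, player $i$ computes a message from her input and the preceding message, if any, and sends it to player $i+1$. Player $p$ then outputs a \emph{feasible} set $S$, meaning that $S\subseteq V_1\cup\dots\cup V_p$ and $|S|\le k$.\footnote{As in~\cite{FNSZ23}, the output is required to be feasible on every run. Appendix~\ref{app:error} shows that a small probability of failure would only change a constant.} Computation is unrestricted, and the players may share random bits.

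A protocol has \emph{approximation guarantee} $\alpha$ if, on every instance, $\E[f(S)]$ is at least $\alpha$ times the largest value of a feasible set. Its \emph{communication complexity} is the maximum number of bits in a message, over all instances and random choices. As in the original proof, all parts have the same size $n$, so that $N=|W|=pn$. We write
\[
H_p=1+\frac12+\dots+\frac1p
\qquad\text{and}\qquad
\gamma_p=\frac12+\frac{H_p+2}{4p}.
\]

\begin{formal}
Let $p\ge2$ and $\eps>0$. Every randomized $p$-player protocol for \maxcard{} with approximation guarantee $\gamma_p+\eps$ has communication complexity at least $\eps N/(4p)$. This holds even if $k=p$ and the objective is an unweighted coverage function.
\end{formal}

The version in the introduction follows because $\gamma_p\to1/2$. The formal theorem of~\cite{FNSZ23} assumes the guarantee $\frac{p+H_p^2}{2p-H_p}(1+\eps)$, and it follows as well. Indeed, $H_p\ge 3/2$ gives $H_p^2\ge 1+H_p/2$, and hence
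\[
\frac{p+H_p^2}{2p-H_p}\,(1+\eps)\;\ge\;\frac{p+1+H_p/2}{2p}\,(1+\eps)\;=\;\gamma_p(1+\eps)\;\ge\;\gamma_p+\frac\eps2 .
\]
So for every $p\ge2$ that guarantee requires $\eps N/(8p)$ bits.

\section{The Lower Bound for Many Players}\label{sec:hardness}

We use one function $f_o$ for each choice $o=(o_1,\dots,o_p)\in W_1\times\dots\times W_p$ of \emph{hidden} elements. The next lemma lists all that we need from these functions.

\begin{lemma}\label{lem:family}
There are unweighted coverage functions $f_o\colon 2^W\to[0,1]$, and numbers $a_1,\dots,a_p\ge0$ that sum to $1$ and do not depend on $o$, with the following properties.
\begin{itemize}
\item \emph{Indistinguishability:} For every $i$, the restriction of $f_o$ to $W_1\cup\dots\cup W_i$ is determined by $o_1,\dots,o_{i-1}$.
\item \emph{Value gap:} We have $f_o(\{o_1,\dots,o_p\})=1$, while every $S\subseteq W$ with $|S|\le p$ satisfies
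\[
f_o(S)\le\gamma_p+\sum_{i<p\,:\;o_i\in S}a_i .
\]
\end{itemize}
\end{lemma}

Section~\ref{sec:intuition} motivates the construction and is not needed for the proof. Sections~\ref{sec:construction} and~\ref{sec:gap} prove Lemma~\ref{lem:family}, and Section~\ref{sec:counting} derives the theorem from it.

\subsection{Intuition for the Construction}\label{sec:intuition}

Think of a point of the universe as tossing an independent coin for every element, with success probability $q_i$ for the elements of $W_i$. An element of $W_i$ covers the point if its own coin succeeds and the coins of $o_1,\dots,o_{i-1}$ all fail. A solution $S$ without hidden elements is then in a race against the hidden solution: it covers the point exactly when its first success comes no later than the first hidden success. If $S$ has one element in each part, the race is symmetric, so $S$ wins with probability about $1/2$ when ties are rare.

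We must also make sure that $S$ gains little by spreading its elements differently. Split the universe into cells according to the first hidden success, and ignore the last cell. An element of $W_i$ multiplies the uncovered portion of $p-i$ cells by $1-q_i$. If $q_i\approx\frac1{2(p-i)}$, it therefore lowers the sum of the logarithms of the uncovered portions by about $1/2$, \emph{whatever $i$ is}. The constant $1/2$ is chosen so that, in the symmetric race, these portions are nearly equal. Little is then lost by bounding them through their logarithms.

\subsection{Construction of the Coverage Functions}\label{sec:construction}

Let $U$ be the set of all vectors $x=(x_v)_{v\in W}$ with $x_v\in\{0,1,\dots,2(p-i)\}$ for $v\in W_i$, and let $\mu(A)=|A|/|U|$ for $A\subseteq U$. Under $\mu$, the events $B_v=\{x\in U: x_v=0\}$ are independent, and
\[
\mu(B_v)=q_i:=\frac1{2p-2i+1}\qquad\text{for }v\in W_i .
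\]
Given $o$, define
\[
C_v=B_v\setminus(B_{o_1}\cup\dots\cup B_{o_{i-1}})\quad\text{for }v\in W_i,
\qquad\text{and}\qquad
f_o(S)=\mu\Bigl(\bigcup_{v\in S}C_v\Bigr).
\]
This is an unweighted coverage function. The sets $C_v$ with $v\in W_1\cup\dots\cup W_i$ are defined in terms of $o_1,\dots,o_{i-1}$ alone, which proves indistinguishability.

The set $C_{o_j}$ consists of the points $x$ for which $j$ is the first index with $x\in B_{o_j}$. Since $B_{o_p}=U$, the sets $C_{o_1},\dots,C_{o_p}$ partition $U$. Thus $f_o(\{o_1,\dots,o_p\})=1$, and the numbers $a_j:=\mu(C_{o_j})$ sum to $1$. By independence,
\begin{equation}\label{eq:a}
a_j=q_j\prod_{i<j}(1-q_i)
=\frac{\prod_{i<j}(2p-2i)}{\prod_{i\le j}(2p-2i+1)}
=\frac1{2p}\prod_{i\le j}\frac{2p-2i+2}{2p-2i+1}
=\frac1{2p}\prod_{i\le j}(1+q_i).
\end{equation}

\subsection{Solutions That Miss the Hidden Elements}\label{sec:gap}

\begin{lemma}\label{lem:gap}
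If $|S|\le p$ and $S$ contains none of $o_1,\dots,o_{p-1}$, then $f_o(S)\le\gamma_p$.
\end{lemma}

\begin{proof}
Let $s_i=|S\cap W_i|$. For $j<p$, let $u_j$ be the measure of the part of $C_{o_j}$ that $S$ leaves uncovered. Elements of $W_{j+1},\dots,W_p$ cover no point of $C_{o_j}$. So a point of $C_{o_j}$ is uncovered if it avoids $B_v$ for all $v\in S\cap(W_1\cup\dots\cup W_j)$. These events are independent of $C_{o_j}$, because no such $v$ is hidden. With~\eqref{eq:a}, this gives
\[
2p\,u_j\;\ge\;2p\,a_j\prod_{i\le j}(1-q_i)^{s_i}\;=\;\prod_{i\le j}(1+q_i)(1-q_i)^{s_i}.
\]
For $i<p$, the inequality $1+y\le e^y$ yields
\[
1+q_i=\Bigl(1-\frac1{2(p-i+1)}\Bigr)^{-1}\ge e^{\frac1{2(p-i+1)}}
\qquad\text{and}\qquad
1-q_i=\Bigl(1+\frac1{2(p-i)}\Bigr)^{-1}\ge e^{-\frac1{2(p-i)}} .
\]
Substituting these bounds and using $e^y\ge1+y$ once more, we get
\[
2p\,u_j\;\ge\;1+\frac12\sum_{i\le j}\Bigl(\frac1{p-i+1}-\frac{s_i}{p-i}\Bigr).
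\]
Now sum over $j=1,\dots,p-1$. Each index $i$ occurs exactly $p-i$ times, which cancels the denominator of $s_i$. As the sets $C_{o_j}$ are disjoint,
\[
2p\bigl(1-f_o(S)\bigr)\;\ge\;p-1+\frac12\sum_{i<p}\Bigl(\frac{p-i}{p-i+1}-s_i\Bigr)
\;\ge\;p-1+\frac{p-H_p-|S|}{2}
\;\ge\;p-1-\frac{H_p}2 .
\]
This rearranges to $f_o(S)\le\gamma_p$.
\end{proof}

For an arbitrary $S$ with $|S|\le p$, apply Lemma~\ref{lem:gap} to $S\setminus\{o_1,\dots,o_{p-1}\}$. Putting an element $o_i$ back adds at most $\mu(C_{o_i})=a_i$ to the value. This proves the value gap, and with it Lemma~\ref{lem:family}.

\subsection{Short Messages Lose the Hidden Elements}\label{sec:counting}

Consider a protocol with communication complexity $c$. We run it with $k=p$ on the following random instance. Independently for each $i$, choose $(V_i,o_i)$ uniformly among the $n2^{n-1}$ pairs with $o_i\in V_i\subseteq W_i$, and let the objective be $f_o$. Denote the output by $S$.

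\begin{lemma}\label{lem:count}
For every $i<p$, we have $\Pr[o_i\in S]\le 4c/n$.
\end{lemma}

\begin{proof}
Fix the random bits of the protocol and the pairs $(V_j,o_j)$ for $j\ne i$. Every choice of $V_i=X\subseteq W_i$ and $o_i=v\in W_i$ completes these data to a valid instance, even when $v\notin X$. By indistinguishability, the first $i$ players act in the same way for all $v$, so the message of player $i$ is a function $m(X)$ of $X$ alone. Later players depend on $X$ only through this message, so the output is a function $S(m(X),v)$. For each message $m$ that occurs, let
\[
T_m=\{v\in W_i: v\in S(m,v)\}.
\]
The output is always feasible, so $T_{m(X)}\subseteq X$ for every $X$. Hence at most $2^{n-|T_m|}$ sets $X$ produce the message $m$. There are at most $2^{c+1}-1\le4^c$ messages, and therefore
\[
2^{-n}\sum_{X\subseteq W_i}2^{|T_{m(X)}|}\;\le\;4^c .
\]
By Jensen's inequality, the average of $|T_{m(X)}|$ over all $X$ is at most $2c$. Among the $n2^{n-1}$ pairs with $v\in X$, the number for which $v$ is output is thus $\sum_X|T_{m(X)}|\le 2c\cdot2^n$. This is at most a $4c/n$ fraction of them.
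\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the random instance, the set $\{o_1,\dots,o_p\}$ is always feasible and has value $1$. If the protocol has approximation guarantee $\gamma_p+\eps$, then the value gap and Lemma~\ref{lem:count} give
\[
\gamma_p+\eps\;\le\;\E[f_o(S)]\;\le\;\gamma_p+\sum_{i<p}a_i\Pr[o_i\in S]\;\le\;\gamma_p+\frac{4c}n .
\]
Hence $c\ge\eps n/4=\eps N/(4p)$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:stream}}\label{app:stream}

A single-pass algorithm sees the elements one by one. It queries $f$ only on sets of elements that have already arrived, with no limit on the size of these sets, and it outputs at most $k$ elements of the stream. Its memory is everything that it carries from one arrival to the next.

Choose $k_0\ge2$ such that $\gamma_k\le1/2+\eps/2$ for all $k\ge k_0$. Let $p=k$ and $n=\lfloor s/k\rfloor\ge s/(2k)$. An algorithm with guarantee $1/2+\eps$ and $c$ bits of memory yields a protocol as follows. Player $i$ resumes the algorithm from the state she receives (player~$1$ starts it), feeds it the elements of $V_i$, and passes on the new state. Her oracle answers all queries made during this time. The last player returns the algorithm's output. The stream has at most $pn\le s$ elements, so the protocol has communication complexity at most $c$ and guarantee at least $\gamma_p+\eps/2$. By the formal version of Theorem~\ref{thm:main}, $c\ge\eps n/8\ge\eps s/(16k)$.\qed

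\section{Protocols That May Output Missing Elements}\label{app:error}

This extension is not used above. Suppose that the output has at most $k$ elements, but that on each instance it may, with probability at most $\delta$, contain an element that no player received.

Define $T_m$ as in the proof of Lemma~\ref{lem:count}, and let $X$ be a uniformly random subset of $W_i$. Every fixed set $T\subseteq W_i$ satisfies $\E\bigl[(3/2)^{|T\cap X|}\,2^{-|T\setminus X|}\bigr]=1$. Summing this over the at most $4^c$ sets $T_m$ shows that the same expectation with $T=T_{m(X)}$ is at most $4^c$. Jensen's inequality now gives
\[
\log_2(3/2)\cdot\E\,|T_{m(X)}\cap X|\;\le\;2c+\E\,|T_{m(X)}\setminus X| .
\]
Average this over the data fixed in that proof, including the random bits. The last term becomes at most $\delta n/2$, because each $v\in W_i$ lies outside $X$ with probability $1/2$, and is then output on the instance $(X,v)$ with probability at most $\delta$. Since $\log_2(3/2)\ge1/2$, we obtain
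\[
\Pr[o_i\in S]=\frac2n\,\E\,|T_{m(X)}\cap X|\le\frac{8c}n+2\delta .
\]
For $\delta\le\eps/4$, the proof of Theorem~\ref{thm:main} therefore still yields $c\ge\eps N/(16p)$.

\end{document}
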